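# Mean-payoff synthesis is approximable, and zero regret is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regret minimization for mean-payoff automata, mean-payoff games with partial observation, and inclusion of mean-payoff automata are all undecidable. We show that each can nevertheless be solved to any prescribed precision. More generally, one can approximate the value of, and synthesize near-optimal strategies for, every game whose payoff is a piecewise linear combination of nondeterministic mean-payoff automata and ω-regular conditions. The proof rests on an online compression theorem for max-plus matrix products. We also show that zero regret, that is, history-determinism, is exactly decidable for mean-payoff automata. It is characterized by the two-token game, which answers a question of Boker and Lehtinen.

## 1. Introduction

### Setting

An *automaton* $A$ has finitely many states, an initial state $q_0$, and finitely many transitions, each carrying a letter and a rational weight. Every state has at least one transition on every letter. The value $\mathrm{Val}(\rho)$ of an infinite run is the liminf or the limsup of its average weights; the choice is part of the automaton. We put $A(w)=\sup_\rho \mathrm{Val}(\rho)$, over the runs on $w$.

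A *resolver* $\sigma$ builds a run $\sigma(w)$ online, choosing each transition from the letters read so far. Following Hunter, Pérez and Raskin [HPR], define

$$\mathrm{reg}(\sigma)=\sup_w\big(A(w)-\mathrm{Val}(\sigma(w))\big),\qquad \mathrm{Reg}(A)=\inf_\sigma \mathrm{reg}(\sigma).$$

The automaton is *history-deterministic* if some resolver has regret $0$. In each round of the *$k$-token game*, Adam picks a letter, Eve extends her run, and Adam then extends $k$ runs of his own. Eve wins if the value of her run is at least that of each of his.

A *Church game* is played over $\Sigma=\Sigma_1\times\Sigma_2$. In each round the two players choose the two components of a letter, in a fixed order. Eve minimizes a payoff $F:\Sigma^\omega\to\mathbb R$ and Adam maximizes it. Strategies are deterministic. A *mean-payoff specification* is a payoff

$$F(w)=\varphi\big(A_1(w),\dots,A_m(w),\mathbf 1_{\mathcal L_1}(w),\dots,\mathbf 1_{\mathcal L_l}(w)\big),$$

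where the $A_j$ are automata, the $\mathcal L_j$ are ω-regular languages, and $\varphi$ is built from rational affine maps, max and min.

### Previous results

Exact questions about these objects are undecidable.

- Comparing $\mathrm{Reg}(A)$ with $r$ is undecidable for every fixed rational $r>3$ [HPR], hence by scaling for every rational $r>0$. The reduction does not cover $r=0$.
- Mean-payoff games with partial observation are undecidable [DDGRT, HPPR].
- So are inclusion of mean-payoff automata [CDEHR] and games with Boolean combinations of mean-payoff conditions [V2].

Approximation was known in restricted settings. For one player and finite words, Colcombet and Daviaud [CD] approximately compare distance automata, and this yields approximations of the tropical joint spectral radius [DGM]. For perfect-information games with mean-payoff expressions, Velner [V1] approximates the best finite-memory strategy. In contrast, the long-run value of a partially observable Markov decision process cannot be approximated [MHC].

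Regret problems for sum automata on finite words are decidable [AKL, FJLPR]. The two-token game characterizes history-determinism for Büchi automata [BK], LimInf and LimSup automata [BoL], and parity automata [LP]. Boker and Lehtinen [BoL] single out the mean-payoff case as open.

### New results

**Theorem 1.** Every Church game with a mean-payoff specification has a value. Given the specification and a rational $\varepsilon>0$, one can compute, in elementary time, the value to within $\varepsilon$ and programs for $\varepsilon$-optimal strategies of both players.

These strategies may need infinite memory. Suppose Eve writes a word over $\{a,b\}$ and pays the larger of the two lower letter densities. The value is $0$, but with finite memory she pays at least $1/2$. Finite memory does suffice in the following case.

**Theorem 2.** If the payoff is a single nondeterministic limsup automaton, one can compute an $\varepsilon$-optimal finite-memory strategy for Eve.

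**Theorem 3.** For an automaton $A$ with $n$ states and integer weights, the following are equivalent.

- (a) $\mathrm{Reg}(A)<1/n^2$.
- (b) $A$ is history-deterministic.
- (c) Eve wins the two-token game on $A$.
- (d) Some resolver with at most $n$ memory states has bounded total regret: on all finite words, the weight of its run is within a constant of the best run.

These conditions are decidable in polynomial time with an oracle for ordinary mean-payoff games. If they hold, $A$ is equivalent to a deterministic automaton with at most $n$ states.

Zero regret is therefore in $\mathrm{NP}\cap\mathrm{coNP}$. With the recently announced polynomial algorithms for mean-payoff games (see [MPG]) it is in P. Nothing else here depends on those algorithms.

**Corollary 4.** The following hold for both liminf and limsup.

1. Given $A$ and $\varepsilon>0$, one can approximate $\mathrm{Reg}(A)$ and compute a resolver with regret at most $(1+\varepsilon)\mathrm{Reg}(A)$. The same holds when all resolvers are required to have finite memory.
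2. The value of a mean-payoff game with partial observation can be approximated to any precision, with near-optimal observation-based strategies. The same holds for its finite-memory value.
3. The inclusion distance $\sup_w(A(w)-B(w))$ can be approximated to any precision.

In particular, a comparison between any of these values and a threshold can be decided whenever the two differ.

## 2. Online compression

We show that a long word can be replaced, online, by a word about $\lambda$ times shorter that has almost the same max-plus matrix after rescaling. The only operations allowed are appending the current letter and deleting a suffix. This restriction is what will let us transfer strategies.

Fix an automaton with state set $Q$, $|Q|=n$, and weights in $[0,1]$. Assume it contains a *clock*: a state $z$ with a loop of weight $1$ on every letter and no other incident transitions.

Let $\beta(u)$ be the relation consisting of the pairs $(p,q)$ joined by a path on $u$. For such a pair, let $M(u)_{pq}$ be the largest weight of such a path. When $\beta(U)=\beta(u)$, put

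$$\mathrm{err}_\lambda(U,u)=\max_{(p,q)\in\beta(U)}|M(U)_{pq}-\lambda M(u)_{pq}|.$$

Since $M(UV)$ is the max-plus product of $M(U)$ and $M(V)$,

$$\mathrm{err}_\lambda(UV,uv)\le \mathrm{err}_\lambda(U,u)+\mathrm{err}_\lambda(V,v).\tag{1}$$

The clock and the range of the weights give

$$\big||U|-\lambda|u|\big|\le \mathrm{err}_\lambda(U,u)\le\max(|U|,\lambda|u|).\tag{2}$$

A *compressor* $f$ is a deterministic algorithm that reads a word $U$ and maintains an output $f(U)$, initially empty. On each letter it appends that letter to the output and may then delete a suffix. It must maintain $\beta(f(U))=\beta(U)$.

**Theorem 5.** For rational $\varepsilon\in(0,1]$ one can compute $C=C(n,\varepsilon)$ such that, for every rational $\lambda\ge1$, one can construct a compressor $f_\lambda$ with

$$\mathrm{err}_\lambda(U,f_\lambda(U))\le\varepsilon|U|+C\lambda\qquad\text{for all }U.$$

The essential point is that $C$ does not depend on $\lambda$.

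We cut the input into segments, compress each segment by a ratio adapted to its length, and keep a representative selection of the results. The induction on Boolean structure and the use of normalized matrices are in the spirit of [Si, CD]. The erasure of loops goes back to [EM], and the selection rule is a greedy vector balancing as in [Bl].

### 2.1 The induction

For $Y\subseteq Q$, let $Yu$ be the set of states reachable from $Y$ on $u$. Put

$$\mathrm{Row}(u)=\{Yu:Y\subseteq Q\},\qquad \mathrm{rk}(u)=|\mathrm{Row}(u)|\le 2^n.$$

The set $\mathrm{Row}(uv)$ is both a subset of $\mathrm{Row}(v)$ and an image of $\mathrm{Row}(u)$. So the rank of a word is at most the rank of each of its factors.

Let $D_r$ consist of the empty word and all words of rank at least $r$. We prove Theorem 5 for inputs in $D_r$ by downward induction on $r$. The case $r=2^n+1$ is trivial, and $r=1$ is the theorem.

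Fix $r\le2^n$, $\varepsilon$ and $\lambda$, and let $\delta=1/\lceil100/\varepsilon\rceil$. Cut the input $U\in D_r$ greedily into *blocks*. A block is the shortest nonempty prefix of the remaining input that has rank at most $r$. The last block may be unfinished.

Every factor of a block, finished or not, lies in $D_{r+1}\cup D_{r+1}\Sigma$. Apply the induction hypothesis with precision $\delta$, and simply append a possible extra letter. By (1) and (2), there are a constant $C_0\ge 1$ and compressors $g_\mu$, for all rational $\mu\ge1$, such that

$$\mathrm{err}_\mu(V,g_\mu(V))\le\delta|V|+C_0\mu\quad\text{for every factor $V$ of a block.}\tag{3}$$

Define the following constants, none of which depends on $\lambda$:

$$P=(1/\delta+2)^{n^2},\quad G=3^{P+2P/\delta},\quad L_d=\lceil4C_0/\delta^2\rceil\,(2G/\delta)^d,\quad H=2G\,L_{2^{n^2}}.$$

### 2.2 Compressing one segment

A *segment with parameter $L$* starts at a block boundary. It ends the first time a block ends, the word $X$ read in the segment has length at least $L$, and its last block has length at most $\delta|X|$.

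**Lemma 6.** For every integer $L\ge L_0$ there is a compressor for a segment with parameter $L$ that maintains, along with its output $x$, a rational ratio $\mu\in[1,\lambda]$. At all times, with $X$ the input so far:

- (i) $\mathrm{err}_\mu(X,x)\le7\delta|X|$;
- (ii) if $\mu<\lambda$, then $|x|\le GL$;
- (iii) if $|X|\ge L$, then $|x|\ge L$.

By (2), property (i) implies

$$0.9\,|X|\le\mu|x|\le1.1\,|X|.\tag{4}$$

*Proof.* The *profile* of a nonempty word $y$ consists of $\beta(y)$ and the integers $\lfloor M(y)_{pq}/(\delta|y|)\rfloor$ for $(p,q)\in\beta(y)$. There are at most $P$ profiles.

Copy the first $L$ letters, with $\mu=1$. Then work in *epochs*. For $\ell=L,2L,4L,\dots$, epoch $\ell$ consists of letters $\ell+1,\dots,2\ell$ of the segment. Cut the epoch into pieces at block boundaries. Run a fresh copy of $g_\mu$ on each piece, placing its output after the output already produced.

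At the end of an epoch, let $x'$ be the shortest prefix of $x$ that has length at least $L$ and the same profile as $x$. Make one of two adjustments.

- **Rewind.** If there has been no raise so far and $\mu|x|/|x'|\le\lambda$, replace $(x,\mu)$ by $(x',\mu|x|/|x'|)$.
- **Raise.** Otherwise, replace $\mu$ by $\min(\lambda,(1+\delta)\mu)$.

This is a compressor, and (iii) is clear.

*Proof of (i).* We show by induction that the error is at most $5\delta\ell$ at the start of epoch $\ell$. For the first epoch it is $0$. Given this bound, (2) and (iii) yield $\mu\le2\ell/L$.

Each piece of the epoch, except the first and the last, is a whole block that did not end the segment. Its length therefore exceeds $\delta\ell$. So there are at most $1/\delta+2\le2/\delta$ pieces. By (1) and (3), the error throughout the epoch is at most

$$5\delta\ell+\delta\ell+\frac2\delta\, C_0\,\frac{2\ell}L\le7\delta\ell.$$

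At the end of the epoch $\mu|x|\le3\ell$. Either adjustment changes each entry of $\mu M(x)$ by at most $\delta\mu|x|\le3\delta\ell$. The next epoch thus starts with error at most $10\delta\ell=5\delta(2\ell)$.

*Proof of (ii).* Let $x^\circ$ be the output at the start of an epoch. Until the next adjustment, $x^\circ$ remains a prefix of $x$, and $|x|\le3|x^\circ|$ by (4).

Let $\nu(y)$ be the number of distinct profiles among the proper prefixes of $y$ of length at least $L$. We claim that, up to the first raise, every prefix $y$ of the output satisfies

$$|y|\le3^{\nu(y)}L.$$

This holds initially and is preserved by deleting suffixes. Before the first raise, the profile of $x^\circ$ differs from those of its proper prefixes of length at least $L$. Hence each proper extension $y$ of $x^\circ$ produced in the epoch has $\nu(y)\ge\nu(x^\circ)+1$ and $|y|\le3|x^\circ|$. This proves the claim.

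So $|x|\le3^PL$ up to the first raise. At that raise, $\lambda<\mu|x|/|x'|\le3^P\mu$. Since $(1+\delta)^{2/\delta}\ge4$, the ratio equals $\lambda$ after at most $2P/\delta$ raises. Each epoch in between multiplies $|x|$ by at most $3$, which gives (ii). ∎

### 2.3 Selecting segments

The output of $f_\lambda$ has the form $o\,y_1\cdots y_d\,x$. The word $o$ is *committed* and is never shortened. The word $y_1\cdots y_d$ is the *filler*. The word $x$ is the output of Lemma 6 on the current segment, which has parameter $L_d$. Initially $o$ is empty and $d=0$.

When the $i$-th segment $X_i$ ends, with output $x_i$ and ratio $\mu_i$, we keep it or drop it according to a rule given below. A segment with $\mu_i=\lambda$ is always kept.

- **Keep.** Commit the filler and $x_i$, and reset $d$ to $0$. Put $t_i=\lambda/\mu_i$.
- **Drop.** Add $x_i$ to the filler as $y_{d+1}$. If $\beta(y_1\cdots y_{d+1})=\beta(y_1\cdots y_j)$ for some $0\le j\le d$, cut the filler back to $y_1\cdots y_j$. Put $t_i=0$.

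The filler has the same relation $\beta$ as the concatenation of the segments dropped since the last kept one. So $f_\lambda$ is a compressor.

The relations $\beta(y_1\cdots y_j)$ for $0\le j\le d$ are distinct, so $d<2^{n^2}$. By (ii), $|y_j|\le GL_{j-1}$, so the filler has length at most $\delta L_d$. With (iii), this gives:

> **(F)** The filler committed with a kept $x_i$ has length at most $\delta|x_i|$. The current filler has length at most $H$.

From (ii) and (4) we also have

$$\mu_i<\lambda\ \Longrightarrow\ (\lambda/\mu_i)|X_i|\le\lambda H.\tag{5}$$

To state the selection rule, define the *label* of a state $q$ after $i$ segments as

$$\Lambda_i(q)=\{p:(p,q)\in\beta(X_1\cdots X_i)\}.$$

For $c,c'\subseteq Q$, let $N_i(c,c')$ be the maximum of $M(X_i)_{pq}$ over the pairs $(p,q)\in\beta(X_i)$ with $\Lambda_{i-1}(p)=c$ and $\Lambda_i(q)=c'$. It is $0$ if there is no such pair. Let $v_i$ be the vector $(N_i(c,c))_{c\subseteq Q}$. At most $n$ of its coordinates are nonzero, so $\|v_i\|^2\le n|X_i|^2$ in the Euclidean norm.

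**Selection rule.** Put $S_i=\sum_{j\le i}(t_j-1)v_j$. If $\mu_i<\lambda$, choose $t_i\in\{0,\lambda/\mu_i\}$ to minimize $\|S_i\|$.

Keeping the segment with probability $\mu_i/\lambda$ would give $t_i$ mean $1$ and variance $\lambda/\mu_i-1$. The minimizing choice does at least as well as this random one. By (5),

$$\|S_i\|^2\le\|S_{i-1}\|^2+(\lambda/\mu_i-1)\|v_i\|^2\le\|S_{i-1}\|^2+n\lambda H|X_i|.$$

This also holds when $\mu_i=\lambda$. Hence, on input $U$,

$$\|S_i\|\le s:=\sqrt{n\lambda H|U|}\qquad\text{for all }i.\tag{6}$$

### 2.4 The error bound

Write $U=U'X$, where $U'=X_1\cdots X_k$ consists of the finished segments. Correspondingly write $f_\lambda(U)=u'x$. The coordinate $\{z\}$ of $v_i$ equals $|X_i|$, so (6) gives

$$\ell^*:=\sum_i t_i|X_i|\le|U|+s.$$

Fix $(p,q)\in\beta(U')$. An *itinerary* is a sequence $\pi=(q_0,\dots,q_k)$ from $p$ to $q$ with $(q_{i-1},q_i)\in\beta(X_i)$ for all $i$. Put

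$$m_i(\pi)=M(X_i)_{q_{i-1}q_i},\qquad \bar m_i(\pi)=N_i\big(\Lambda_{i-1}(q_{i-1}),\Lambda_i(q_i)\big)\ge m_i(\pi).$$

For nonnegative coefficients $\theta=(\theta_i)$, put

$$\Phi(\theta)=\max_\pi\sum_i\theta_im_i(\pi),\qquad\Psi(\theta)=\max_\pi\sum_i\theta_i\bar m_i(\pi).$$

Then $M(U')_{pq}=\Phi(\mathbf 1)$. We compare this with $\lambda M(u')_{pq}$ in three steps.

**Step 1.** $\;0\le\Psi(\theta)-\Phi(\theta)\le\delta\sum_i\theta_i|X_i|$.

Suppose $\Lambda_i(a)=\Lambda_i(b)$, with $i\ge1$. We first show that a path on $X_i$ ending in $a$ can be redirected to $b$, from the same starting state, at a loss of at most $\delta|X_i|$.

Let $B$ be the last block of $X_i$. We have $\mathrm{Row}(X_1\cdots X_i)\subseteq\mathrm{Row}(B)$. The first set has at least $r$ elements and the second at most $r$, so they are equal. If the path is in state $e$ just before $B$, then $\{e\}B=YX_1\cdots X_i$ for some $Y\subseteq Q$. A state belongs to this set exactly when its label meets $Y$. The set contains $a$, so it contains $b$. Changing the path on $B$ loses at most $|B|\le\delta|X_i|$.

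Now take an itinerary $\pi$. For each $i$, choose a pair $(p_{i-1},p_i')$ attaining the maximum that defines $\bar m_i(\pi)$, and put $p_k=q$. Then $p_0=p$, because $\Lambda_0$ is injective. Also $\Lambda_i(p_i')=\Lambda_i(p_i)$ for $1\le i\le k$. By redirection, $\pi'=(p_0,\dots,p_k)$ is an itinerary with $m_i(\pi')\ge\bar m_i(\pi)-\delta|X_i|$ for every $i$. This proves Step 1.

**Step 2.** $\;|\Psi(t)-\Psi(\mathbf 1)|\le2ns+n\lambda H$.

It suffices to bound $|\sum_i(t_i-1)\bar m_i(\pi)|$ for each itinerary $\pi$. The labels $\Lambda_i(q_i)$ form an increasing chain of nonempty sets. They therefore change at fewer than $n$ indices. Each such index contributes $0$ if $\mu_i=\lambda$, and at most $\lambda H$ otherwise, by (5).

The other indices form at most $n$ intervals, each with a constant label $c$. On such an interval $\bar m_i(\pi)=v_i(c)$. Its contribution is a coordinate of a difference $S_j-S_{j'}$, so has absolute value at most $2s$.

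**Step 3.** $\;|\lambda M(u')_{pq}-\Phi(t)|\le9\delta\ell^*+\lambda H$.

The word $u'$ arises from $U'$ by replacing each kept $X_i$ by $x_i$, and each maximal group of dropped segments by a filler. Every replacement preserves $\beta$. So $M(u')_{pq}$ differs from

$$\max_\pi\sum_{i\text{ kept}}M(x_i)_{q_{i-1}q_i}$$

by at most the total length of the fillers. For a kept segment $\lambda=t_i\mu_i$. By (i), $\lambda M(x_i)$ is within $7\delta t_i|X_i|$ of $t_iM(X_i)$ in every entry. By (F) and (4), $\lambda$ times the total filler length is at most $2\delta\ell^*+\lambda H$. This proves Step 3.

Combining Step 1 for $\theta=\mathbf 1$ and $\theta=t$ with Steps 2 and 3, we get

$$\mathrm{err}_\lambda(U',u')\le11\delta|U|+3ns+(n+1)\lambda H.$$

For the unfinished segment, $\mathrm{err}_\lambda(X,x)$ is at most $7\delta|U|$ if its ratio is $\lambda$. Otherwise it is at most $\lambda H$, by (2), (4) and (ii). Finally, $3ns\le\delta|U|+9n^3\lambda H/(4\delta)$ by the inequality of arithmetic and geometric means. By (1),

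$$\mathrm{err}_\lambda(U,f_\lambda(U))\le19\delta|U|+(3n^3H/\delta)\,\lambda.$$

This completes the induction, with $C=3n^3H/\delta$, and proves Theorem 5. ∎

Each of the $2^n$ levels multiplies the constant by $2^{(1/\delta)^{O(n^2)}}$ and divides the precision by at most $101$. So $\log C(n,\varepsilon)\le(101^{2^n}/\varepsilon)^{O(n^2)}$, an elementary bound.

## 3. Proofs of Theorems 1 and 2

We use the Büchi–Landweber theorem [BüL]: a Church game with an ω-regular winning set is determined, and the winner and a finite-memory winning strategy are computable in elementary time from a Büchi automaton for the set. It follows that, for a payoff with finitely many values and ω-regular level sets, one can compute the value and optimal finite-memory strategies for both players.

Rescale all weights into $[0,1]$, adjusting $\varphi$ accordingly. Each $\mathcal L_j$ has a computable morphism into a finite monoid such that membership of an infinite product of nonempty words depends only on the images of the factors. Regard right multiplication in this monoid as an automaton with weights $0$. We apply Theorem 5 to the disjoint union of these automata, the $A_j$, and a clock.

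Fix a rational $\eta\in(0,1/9]$ and put $T=\lceil C(n,\eta)/\eta\rceil$.

**Lemma 7 (stretching).** Let $\tau$ be a strategy of either player, and let $\lambda_1,\lambda_2,\ldots\ge1$ be rational. That player has a strategy $\tau'$ with the following property. Every play consistent with $\tau'$ factors as $w=U_1U_2\cdots$ in such a way that some play $u=u_1u_2\cdots$ consistent with $\tau$ satisfies

$$|u_i|=T,\qquad\beta(U_i)=\beta(u_i),\qquad \mathrm{err}_{\lambda_i}(U_i,u_i)\le3\eta\lambda_iT.$$

The strategy $\tau'$ is computable from $\tau$ and $(\lambda_i)$.

*Proof.* Play in stages. If $V$ has been played so far in stage $i$, move as $\tau$ would after the *virtual history* $u_1\cdots u_{i-1}f_{\lambda_i}(V)$. A player who moves second also passes the opponent's current move to $\tau$. Each round appends a letter consistent with $\tau$ to the virtual history and possibly deletes a suffix. So the virtual history stays consistent with $\tau$.

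End the stage when $|f_{\lambda_i}(V)|$ first equals $T$, and put $U_i=V$ and $u_i=f_{\lambda_i}(V)$. This does happen, since the output grows by at most one letter per round and $\lambda_i|f_{\lambda_i}(V)|\ge(1-\eta)|V|-C\lambda_i$.

The error is then at most $\eta|U_i|+\eta\lambda_iT$. By (2) this implies $|U_i|\le2\lambda_iT$, and the stated bound follows. ∎

Let $A$ be one of the automata, and cut a word $u$ into factors $u_i$ of length $T$. A *skeleton* on $u$ is a sequence of states $q_0q_1\cdots$, starting in the initial state of $A$, with $(q_{i-1},q_i)\in\beta(u_i)$. Associate with it the numbers

$$a_i=\frac{M(u_i)_{q_{i-1}q_i}}T\in[0,1],\qquad \bar a_k=\frac{\sum_{i\le k}\lambda_ia_i}{\sum_{i\le k}\lambda_i}.$$

Let $w$ and $u$ be as in Lemma 7, and put $n_k=|U_1\cdots U_k|$. Every run on $w$ passes through a skeleton at the times $n_k$. Conversely, every skeleton comes from a *tight* run, one that has weight $M(U_i)_{q_{i-1}q_i}$ on each $U_i$.

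Put $\Gamma_k=T\sum_{i\le k}\lambda_i$. At time $n_k$, the weight of a tight run is within $3\eta\Gamma_k$ of $\bar a_k\Gamma_k$. Also $|n_k-\Gamma_k|\le3\eta\Gamma_k$. Since averages lie in $[0,1]$, we obtain:

> **(A)** At time $n_k$, the average weight of a tight run is within $6\eta$ of $\bar a_k$. The average weight of any run with the same skeleton is at most $\bar a_k+6\eta$.

### Proof of Theorem 1

Take $\lambda_i=(1-\eta)^{-i}$, and let $K$ be least with $(1-\eta)^K\le\eta$. For a skeleton and $k\ge K$, put

$$y_k=\sum_{j=0}^{K-1}\eta(1-\eta)^ja_{k-j}.$$

Summing the geometric series gives $|\bar a_k-y_k|\le\eta+o(1)$.

Define $\tilde A(u)$ as the maximum over skeletons of $\liminf y_k$ or $\limsup y_k$, according to the type of $A$. The $y_k$ range over a computable finite set. A finite automaton can guess a skeleton and compute the $y_k$ by storing the current factor and the last $K$ values $a_i$. The condition $\tilde A(u)\ge c$ asks that $y_k\ge c$ almost always, or infinitely often, on some skeleton. It is therefore effectively ω-regular.

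Let $w$ and $u$ be as in Lemma 7. At any time between $n_{k-1}$ and $n_k$, the average weight of a run differs from its average at time $n_k$ by at most

$$\frac{|U_k|}{n_k}\le\frac{1+3\eta}{1-3\eta}\cdot\frac{\lambda_k}{\sum_{i\le k}\lambda_i}\le2\eta+o(1).$$

Together with (A), this gives $|A(w)-\tilde A(u)|\le9\eta$, for both liminf and limsup. Moreover, $w$ and $u$ belong to the same languages $\mathcal L_j$, because $\beta(U_i)=\beta(u_i)$.

Let $\tilde F$ be $F$ with each $A_j$ replaced by $\tilde A_j$. Let $\kappa$ be a Lipschitz constant of $\varphi$ for the maximum norm. Then $|F(w)-\tilde F(u)|\le9\kappa\eta$.

Compute the value $\tilde v$ of the game with payoff $\tilde F$, and optimal strategies for both players. Stretch both strategies by Lemma 7. Eve's stretched strategy guarantees $F\le\tilde v+9\kappa\eta$, and Adam's guarantees $F\ge\tilde v-9\kappa\eta$.

As $\eta$ is arbitrary, the game has a value. Choosing $18\kappa\eta\le\varepsilon$ gives the required approximation and strategies. Since $T$ and $K$ are elementary in the input, so is the running time. ∎

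### Proof of Theorem 2

Let $\hat A(u)$ be the maximum over skeletons of $\limsup a_k$. This payoff also has finitely many values and ω-regular level sets. Compute its value $\hat v$ and optimal finite-memory strategies $\sigma$ for Eve and $\tau$ for Adam.

We have $A(u)\le\hat A(u)$ for all $u$. So $\sigma$, played without stretching, guarantees $A\le\hat v$.

Stretch $\tau$ with $\lambda_i=i!$. Then $\bar a_k-a_k\to0$ on every skeleton. By (A), the stretched strategy guarantees $A(w)\ge\hat A(u)-6\eta\ge\hat v-6\eta$. Hence $\sigma$ is $6\eta$-optimal. ∎

## 4. Zero regret: proof of Theorem 3

Clearly (d) implies (b), and (b) implies both (a) and (c). We define a decidable condition $(*)$, show that it follows from each of (a) and (c), and show that it implies (d).

Pruning an automaton by token games is familiar from [KS, FJLPR, LP]. We borrow the composition of token strategies from [BK] and the elimination of lookahead from [AJP]. The resolver itself will come from an optimal policy against random letters.

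### 4.1 A fixed point

Let $\Delta$ be the set of transitions, and let $E\subseteq\Delta$. Consider the one-token game in which Eve starts at $q$ and must use transitions in $E$, while Adam starts at $p$ and is unrestricted. The *deficit* is Adam's total weight minus Eve's. Write $q\succeq_Ep$ if Eve can play forever and keep the deficit bounded above.

This is a mean-payoff game of polynomial size; if Eve is stuck, send the play to a sink where the deficit grows by $1$ per round. Mean-payoff games are uniformly positionally determined [EM]. So there are a constant $K$ and a single positional strategy of Eve that keeps the deficit at most $K$ from every pair $q\succeq_Ep$.

From every other pair, Adam can ensure that all cycles have deficit at least $1$. Simple cycles last at most $n^2$ rounds. So either Eve gets stuck, or the deficit after $t$ rounds is at least $t/n^2-O(1)$. For both liminf and limsup we conclude:

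> **(B)** If Eve can play forever in $E$ and ensure that Adam's value exceeds hers by less than $1/n^2$, then $q\succeq_Ep$.

The relation $\succeq_E$ is transitive. Eve keeps an imagined intermediate token, plays her own token against it, and plays it against Adam's.

Let $\Theta(E)$ be the set of transitions $q\xrightarrow{a}q'$ such that $q'\succeq_Ep'$ for every $a$-successor $p'$ of $q$. The operator $\Theta$ is monotone. Its greatest fixed point $E^*$ is reached from $\Delta$ in at most $|\Delta|$ iterations. So the condition

$$q_0\succeq_{E^*}q_0\tag{$*$}$$

is decidable in polynomial time with a mean-payoff oracle. To establish $(*)$ it suffices to find $E\subseteq\Theta(E)$ with $q_0\succeq_Eq_0$.

**(a) implies $(*)$.** Take a resolver $\sigma$ with regret below $1/n^2$, and let $E$ be the set of transitions it ever uses. By (B), $q_0\succeq_Eq_0$.

Suppose $\sigma$ uses $q\xrightarrow aq'$ after some history, and let $p'$ be an $a$-successor of $q$. From $(q',p')$, let Eve continue with $\sigma$. Both players' paths extend backwards to runs on the same word, and finite prefixes do not affect values. So (B) gives $q'\succeq_Ep'$. Hence $E\subseteq\Theta(E)$.

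**(c) implies $(*)$.** Write $\mathcal G(q;p_1,\dots,p_k)$ for the token game with the indicated starting states. Let $E$ consist of the transitions $q\xrightarrow aq'$ such that Eve wins $\mathcal G(q';p_1,p_2)$ for all $a$-successors $p_1,p_2$ of $q$.

We claim that if Eve wins both $\mathcal G(q;p,q)$ and $\mathcal G(q;q,q)$, then $q\succeq_Ep$. The claim gives $q_0\succeq_Eq_0$ and $E\subseteq\Theta(E)$ directly.

Under the hypothesis of the claim, Eve wins $\mathcal G(q;p,q,q)$. She plays an imagined token from $q$ against Adam's last two tokens, and her own token against his first token and the imagined one.

Let her use this three-token strategy in the one-token game, pretending that the last two tokens copy her moves. Whenever she takes a transition $s\xrightarrow as'$, those two tokens are at $s$. They could move to any $a$-successors $p_1,p_2$ of $s$, and her strategy would still win. Since values ignore finite prefixes, she wins $\mathcal G(s';p_1,p_2)$. So all her transitions lie in $E$, and (B) proves the claim.

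### 4.2 Constructing the resolver

Assume $(*)$. Write $E=E^*$ and $\succeq$ for $\succeq_E$. Let $R$ be the set of states reachable from $q_0$ in $E$. Every $q\in R$ satisfies $q\succeq q$, by $(*)$ or because $E=\Theta(E)$. In particular it has an $E$-transition on every letter.

We also have:

> **(C)** If $q\succeq p$, the transition $q\xrightarrow aq'$ is in $E$, and $p\xrightarrow ap'$ is in $\Delta$, then $q'\succeq p'$.

Indeed, Eve's winning answer to $a$ leads to some $q''\succeq p'$, and $q'\succeq q''$ because $E=\Theta(E)$.

Call $p,q\in R$ *equivalent* if $p\succeq q\succeq p$. By (C), the $E$-transitions induce a deterministic automaton on the equivalence classes. Also by (C), if $q$ lies in the class reached on a word and some run of $A$ on that word ends in $p$, then $q\succeq p$.

Call a letter or word *internal* at a class if reading it stays in the same strongly connected component of the class automaton.

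**Lemma 8.** For each component there are a set $Z$ of its states, meeting each of its classes, and a choice $\pi(q,a)$ of an $E$-transition into $Z$ for every $q\in Z$ and internal letter $a$, with the following property. From any $q\in Z$, on any internal word, the $\pi$-path is within a constant of the heaviest $E$-path.

*Proof.* If the component has no internal letters, the statement is trivial. Otherwise, generate a random word by choosing each letter uniformly among those internal at the current class. A controller sees each letter, chooses an $E$-transition, and earns its weight. This is a finite Markov decision process.

Let $g(q)$ be its optimal expected average reward. Equivalent states have the same $g$, since Eve's strategy lets a controller at one state follow a controller at the other with loss at most $K$. Thus $g$ is a harmonic function of the irreducible Markov chain on the classes, and is constant. The average-reward optimality equations [Pu, §9.1] then provide a function $h$ such that

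$$g+h(q)=\mathbb E_a\ \max_{e=(q\xrightarrow aq')\in E}\big(\mathrm{wt}(e)+h(q')\big).$$

Let $\pi(q,a)$ attain the maximum. Define the *score* of a finite path from $q$ to $q'$ of length $t$ as its weight plus $h(q')-h(q)-gt$. Scores add under concatenation. Over any fixed horizon, $\pi$ has expected score $0$, and every online controller has expected score at most $0$.

Let $Z$ be the set of states from which, on every internal word, the $\pi$-path has the largest score among all $E$-paths. By additivity, $Z$ is closed under $\pi$. If it is nonempty, it meets every class by strong connectivity, and the lemma holds with constant $2\|h\|_\infty$.

Suppose $Z$ is empty. Let $V_k(q)$ be the expectation of the largest score of an $E$-path from $q$ on the first $k$ random letters. For each $q$, some word of positive probability has a path that beats $\pi$, so $V_k(q)>0$ for some $k$. Also $V_k(q)$ is nondecreasing in $k$, since a path can be extended by $\pi$. So there are $k$ and $c>0$ with $V_k(q)\ge c$ for all $q$.

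Consider a controller that looks at $k$ letters at a time and takes a path of largest score. Its expected score after $kj$ steps is at least $cj$.

Say that a controller has *lookahead* $i$ if its $t$-th transition depends only on the first $t+i$ letters. Given one with $i\ge1$, starting at $q$, use its path as Adam's token in the game witnessing $q\succeq q$. Eve's $t$-th transition depends only on the first $t$ letters and Adam's first $t-1$ transitions. She therefore has lookahead $i-1$, and she loses at most $K$ in weight.

Doing this $k$ times yields an online controller whose expected score after $kj$ steps is at least $cj-kK-2\|h\|_\infty$. For large $j$ this is positive, a contradiction. ∎

Define a deterministic automaton $D$ on the union of the sets $Z$. It starts in the class of $q_0$ and follows $\pi$ on internal letters. On any other letter it moves, with weight $0$, to one of its states in the next class. It has at most $n$ states.

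Every finite word consists of at most $n$ internal pieces, separated by single letters. At the start of each piece, the state of $D$ is $\succeq$ the state of any run of $A$. By the deficit bound and Lemma 8, on each piece $D$ earns at least as much as that run, up to a constant. The same therefore holds on the whole word.

The resolver stores the state $p$ of $D$ as its memory. At its own state $q$, it makes the move of Eve's positional strategy at $(q,p)$. This is always possible, since $q$ and $p$ remain in the same class. On each internal piece $D$ follows transitions of $A$, so the resolver loses at most $K$ to $D$ there.

Thus on every finite word the weights of the resolver, of $D$, and of the best run differ by a bounded amount. This proves (d) and the equivalence of $A$ and $D$. ∎

## 5. Proof of Corollary 4

**Regret.** Let Adam choose a letter and Eve choose the index of a transition on that letter, with out-of-range indices read as the first. Her run is tracked by a deterministic automaton. So $A(w)$ minus the value of her run is a mean-payoff specification, and its game has value $\mathrm{Reg}(A)$. Theorem 1 gives additive approximations.

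For finite memory, let $B$ be the limsup automaton that tracks Eve's run, guesses a second run, and has as weight the guessed weight minus hers. For a finite-memory resolver $\sigma$, let $c$ be the largest mean weight of a reachable cycle in the product of $B$ with $\sigma$. Every path of length $t$ from the initial state has weight at most $ct+O(1)$, and a lasso attains the mean $c$. So $\mathrm{reg}(\sigma)$ and the worst value of $B$ against $\sigma$ both equal $c$. Now apply Theorem 2 to $B$.

For the multiplicative guarantee, scale the weights to integers and apply Theorem 3. Either there is a zero-regret resolver with at most $n$ memory states, which can be found by enumeration and the cycle test above, or both optimal regrets are at least $1/n^2$. In the second case use additive precision $\varepsilon/n^2$.

**Partial observation.** Such a game is an automaton whose states are partitioned into observations. Eve chooses letters and sees only observations. After negating weights if necessary, she minimizes the supremum of the values of the runs consistent with her strategy.

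In the corresponding Church game, Eve chooses a letter $a$ and Adam then chooses an observation $o$. On $(a,o)$, the payoff automaton has those $a$-transitions that end in $o$. Missing transitions lead to a sink carrying the minimum weight, which does not change the worst value against any strategy of Eve. Theorem 1 applies.

Against a finite-memory strategy, the worst value is the largest reachable cycle mean, for both liminf and limsup. By Theorem 2, the finite-memory value in both cases equals the unrestricted limsup value, and near-optimal finite-memory strategies are computable.

**Inclusion.** Apply Theorem 1 to $F=A-B$, giving Eve a single action. ∎

## 6. Remaining questions

The bounds behind Theorem 1 are elementary but very large, and we do not determine the exact complexity of approximation. The proof uses max-plus linearity and does not cover alternating mean-payoff automata.
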